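\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,scale={0.74,0.76},marginratio={1:1}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\Pn}{\mathrm P^{(n)}}
\newcommand{\hP}{\widehat{\mathrm P}}
\newcommand{\hE}{\widehat{\mathrm E}}
\newcommand{\hT}{\widehat T}
\newcommand{\hM}{\widehat M}
\newcommand{\sT}{\mathsf T}
\newcommand{\hsT}{\widehat{\mathsf T}}
\newcommand{\st}{\mathsf t}
\newcommand{\bF}{\overline F}
\newcommand{\gep}{\varepsilon}
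\newcommand{\ind}{\mathsf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\good}{\mathrm{Good}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Sharp localization among renewal obstacles]{Sharp localization of a one-dimensional random walk among renewal obstacles, from power-law to Bernoulli gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple random walk on the positive integers is killed by quenched soft obstacles separated by i.i.d.\ gaps. For power-law gaps with exponent $\gamma\neq1$, Poisat and Simenhaus proved that the walk conditioned to survive until time $n$ reaches one optimal gap in time $o(n)$, and they estimated its later excursions up to constants. We approximate the conditioned trajectory in total variation by an explicit Markov chain. For every $\gamma>0$ we obtain the exact order and the limit law of the hitting time of the optimal gap, with a transition at $\gamma=2$. The excursions satisfy a law of large numbers with explicit constants when $\gamma>1$, and they come in a Poisson number of bursts in the critical case $\gamma=1$. The power-law assumption is not needed for localization in a single gap: we prove it for gap distributions whose tail decays at least polynomially and at most exponentially fast. This includes soft Bernoulli obstacles.
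\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A random walk that has to survive for a long time among random obstacles looks for a large region without obstacles and stays there. The region results from a compromise between the cost of reaching it and the cost of remaining in it. This mechanism is the subject of Sznitman's book~\cite{Sz98}. It is closely related to mass concentration in the parabolic Anderson model~\cite{BKdS18,KLMS09} and to the behaviour of polymers among repulsive interfaces~\cite{CP09}.

We study the one-dimensional model of Poisat and Simenhaus~\cite{PS20,PS24}, in which soft obstacles sit at the points of a renewal process. These authors assume that the gaps satisfy
\begin{equation}\label{eq:power}
\bbP(T_1=k)\sim c_\tau k^{-1-\gamma},\qquad k\to\infty.
\end{equation}
They single out an optimal gap, of length $\sT$, and prove the following for $\gamma\ne1$, with probability close to one~\cite[Theorems~1.2 and~1.3]{PS24}. The walk conditioned to survive until time $n$ hits this gap before time $\kappa n$, for any fixed $\kappa>0$. If $\gamma>1$, the number of its excursions from the boundary of the gap and the time it spends outside are comparable to $n/\sT^3$. If $\gamma<1$, it stays inside after a bounded delay. They leave open the true order of the hitting time, the case $\gamma=1$, and the uniqueness of the localization region for one-dimensional Bernoulli obstacles~\cite[Section~1.3, Comments~3--5]{PS24}.

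We settle these three questions for their model and turn their bounds into limit theorems.
\begin{itemize}
\item For a class of gap distributions that contains all regularly varying tails and the geometric law, the walk localizes in a single gap. Apart from a negligible final stretch, its trajectory is close in total variation to a Markov chain (Theorem~\ref{thm:loc}).
\item Under~\eqref{eq:power} the hitting time has order $n^{2/(\gamma+2)}$, $\sqrt n\log n$ or $n^{\gamma/(\gamma+2)}$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$. We identify the limit in each case (Theorem~\ref{thm:hit}).
\item When $n/\sT^3$ is large, the excursion counts and the time spent outside are asymptotic to explicit multiples of $n/\sT^3$ (Theorem~\ref{thm:lln}). When it is bounded, the returns to the boundary form a Poisson number of independent bursts (Theorem~\ref{thm:poisson}).
\end{itemize}

For hard Bernoulli obstacles in dimension $d\ge2$, localization in a single island is due to Ding and Xu~\cite{DX20}, and the limit law of the walk to Ding, Fukushima, Sun and Xu~\cite{DFSX21}. As in the latter paper and in~\cite{BKdS18}, our description goes through a principal eigenfunction. Section~\ref{sec:comments} contains further comparisons and credits.

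\section{Model and results}

We write $\bbN=\{1,2,\dots\}$, and $x\equiv y$ when $x$ and $y$ have the same parity.

\subsection{Definition of the model}

\noindent{\it Obstacles.} Under $\bbP$, the gaps $(T_i)_{i\ge1}$ are i.i.d.\ with values in $\bbN$. The obstacles are the points $\tau_i=T_1+\dots+T_i$, with $\tau_0=0$. Put $\bF(t)=\bbP(T_1\ge t)$. We assume throughout that, for some $C_0\ge2$,
\begin{equation}\label{eq:H}
\bF(C_0t)\le\tfrac12\bF(t)\qquad\text{and}\qquad\bF(t)\le C_0\bF(t+1)\qquad\text{for all }t\ge1.\tag{H}
\end{equation}
This holds if $\bF$ is regularly varying with index $-\gamma<0$, a condition that we call $(\mathrm{RV}_\gamma)$ and that is weaker than~\eqref{eq:power}. It also holds for lognormal and stretched exponential tails, and for geometric gaps, that is, for Bernoulli obstacles.

\medskip
\noindent{\it Killed walk.} Fix $\beta>0$. Let $V(x)=0$ for $x\le0$, $V(x)=e^{-\beta}$ for $x\in\{\tau_1,\tau_2,\dots\}$, and $V(x)=1$ otherwise. Under $\bP$, $S$ is a simple random walk started at $0$, $H_x$ is its hitting time of $x$, and $\sigma$ is a death time with $\bP(\sigma>n\mid S)=\prod_{k=1}^nV(S_k)$. We set
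\[
Z_n(A)=\bP(A,\sigma>n),\qquad Z_n=\bP(\sigma>n),\qquad\Pn=\bP(\,\cdot\mid\sigma>n).
\]
The kernel of the killed walk is $Q(x,y)=\frac12V(y)\ind_{\{|x-y|=1\}}$. For a function of both the environment and the path, convergence \emph{in probability} refers to $\bbP\otimes\Pn$.

\medskip
\noindent{\it Effective widths.} Since the obstacles are soft, a gap behaves as if it were slightly longer than it is. Let
\[
\zeta=2(e^\beta-1),\qquad\Phi_t(\alpha)=\Big(\zeta+\frac1{t+\alpha}\Big)^{-1}\qquad(t\ge1,\ \alpha\ge0).
\]
The map $\Phi_t$ takes its values in $[\frac1{\zeta+1},\frac1\zeta]$ and is $(1+\zeta)^{-2}$-Lipschitz. We may therefore define
\[
\alpha_0^-=0,\qquad\alpha_i^-=\Phi_{T_i}(\alpha_{i-1}^-),\qquad\alpha_i^+=\lim_{k\to\infty}\Phi_{T_{i+1}}\circ\dots\circ\Phi_{T_k}(0).
\]
The \emph{effective width} of the $i$-th gap is $\hT_i=\alpha_{i-1}^-+T_i+\alpha_i^+$. Let $\alpha,\alpha'$ be independent copies of $\alpha_0^+$, independent of $T_1$, and put
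\[
\lambda=\bbE\log(1+T_1/\alpha)\in(0,\infty).
\]
By Proposition~\ref{pr:as} below, this is the Lyapunov exponent of~\cite{PS20}.

\medskip
\noindent{\it Optimal gap.} Let $\ell_0=\ell_0(n)$ be the smallest minimizer of
\[
G(\ell)=\lambda\ell+\chi(\hT_\ell),\qquad\text{where}\quad\chi(t)=\frac{\pi^2n}{2t^2}.
\]
The optimal gap is the open interval $I=(x_0,x_1)=(\tau_{\ell_0-1},\tau_{\ell_0})$. We abbreviate
\[
\sT=T_{\ell_0},\qquad\hsT=\hT_{\ell_0},\qquad\rho_0=\alpha^-_{\ell_0-1},\qquad\rho_1=\alpha^+_{\ell_0},\qquad\rho=\rho_0+\rho_1,\qquad\mu=\frac n{\sT^3},\qquad H=H_{x_0}.
\]
Finally, $\cT_{\rm out}$ is the number of times $k\in[H,n]$ with $S_k\notin I$.

\subsection{Results}

\noindent{\it Localization.} Write $\Lambda_\ell=\{1,\dots,\tau_\ell-1\}$, and let $\Lambda=\Lambda_{\ell_0+\lceil\sqrt{\ell_0}\rceil}$. Let $\nu$ and $\psi>0$ be the Perron--Frobenius eigenvalue and right eigenvector of $Q$ restricted to $\Lambda$. We denote by $\hP$ the law of the Markov chain that steps from $0$ to $1$ and then moves in $\Lambda$ with transition probabilities $Q(x,y)\psi(y)/(\nu\psi(x))$.

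\begin{theorem}[Localization in a single gap]\label{thm:loc}
Assume \eqref{eq:H} and let $n_*=\lceil n(\log n)^2/\ell_0\rceil$. Then $n_*/n$, $H/n$ and $\cT_{\rm out}/n$ tend to $0$ in probability. So do the total variation distance between the laws of $(S_k)_{k\le n-n_*}$ under $\Pn$ and under $\hP$, and the quantity
\[
\sum_y\Big|\Pn(S_n=y)-\frac\pi\sT\sin\Big(\frac{\pi(y-x_0)}\sT\Big)\ind_{\{y\in I,\ y\equiv n\}}\Big|.
\]
\end{theorem}

\noindent{\it Hitting time.} Under $(\mathrm{RV}_\gamma)$, choose $d_n$ with $d_n^2/\bF(d_n)\sim n$ and put $N_n=n/d_n^2$. Let $\Pi$ be a Poisson point process on $[0,\infty)\times(0,\infty)$ with intensity $\dd x\,\gamma y^{-\gamma-1}\dd y$, and let $(X,Y)$ be its point that minimizes $\lambda x+\pi^2/(2y^2)$. Then $(\ell_0/N_n,\sT/d_n)$ converges in law to $(X,Y)$, see Lemma~\ref{lem:rv}. Define also
\begin{equation}\label{eq:Psi}
\Psi(\alpha,t,\alpha')=\sum_{z=1}^te^{\beta\ind_{\{z=t\}}}\,\frac{2(z+\alpha)(t-z+\alpha')}{\alpha+t+\alpha'}.
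\end{equation}

\begin{theorem}[Hitting time of the optimal gap]\label{thm:hit}
\leavevmode
\begin{enumerate}
\item Assume either \eqref{eq:H} and $\bbE T_1^3<\infty$, or $(\mathrm{RV}_\gamma)$ and $\bbE T_1^2<\infty$. Then $H/\ell_0\to v:=\bbE\Psi(\alpha,T_1,\alpha')$ in probability.
\item Assume $(\mathrm{RV}_2)$ and $\bbE T_1^2=\infty$. Then $H/(\ell_0\,\bbE[T_1^2;T_1\le d_n])\to1/3$ in probability.
\item Assume $(\mathrm{RV}_\gamma)$ with $\gamma<2$. Jointly with $(\ell_0/N_n,\sT/d_n)$, the random probability measure $\Pn(H/d_n^2\in\cdot\,)$ converges in law to the conditional distribution, given $\Pi$, of
\[
\Xi=\frac2{\pi^2}\sum_{(x,y)\in\Pi,\ x<X}\ \sum_{j\ge1}\frac{\mathcal E_{x,j}}{j^2y^{-2}-Y^{-2}}\in(0,\infty),
\]
where the $\mathcal E_{x,j}$ are independent standard exponential variables.
\end{enumerate}
\end{theorem}

\noindent{\it Excursions.} Cut the path at its visits to $\{x_0,x_1\}$, and consider the excursions completed by time $n$. For $a,b\in\{0,1\}$, let $\cN_{\rm in}^{a,b}$ count those that go from $x_a$ to $x_b$ through $I$, and let $\cN^a_{\rm out}$ count those that leave $x_a$ away from $I$. Let $u$ be the function on $\{0,1,\dots\}\setminus I$ that is affine between consecutive obstacles and satisfies $u(x_a)=\rho_a$ and
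\begin{equation}\label{eq:u}
\frac{u(\tau_{i-1})}{u(\tau_i)}=\frac{\alpha^-_{i-1}}{T_i+\alpha^-_{i-1}}\quad(i<\ell_0),\qquad\frac{u(\tau_i)}{u(\tau_{i-1})}=\frac{\alpha_i^+}{T_i+\alpha_i^+}\quad(i>\ell_0).
\end{equation}

\begin{theorem}[Many returns]\label{thm:lln}
Assume \eqref{eq:H}, and let $n\to\infty$ along a sequence on which $\mu\to\infty$ in probability. Then, in probability,
\begin{gather*}
\frac{\cN_{\rm in}^{a,b}}\mu=\pi^2\Big(\frac{\rho_a\rho_b}\rho+\rho_a^2\ind_{\{a=b\}}\Big)+o(1),\qquad\frac{\cN^a_{\rm out}}\mu=\pi^2\rho_a\big((\zeta+1)\rho_a-1\big)+o(1),\\
\frac{\cT_{\rm out}}\mu=2\pi^2\sum_{x\ge1,\ x\notin I}\frac{u(x)^2}{V(x)}+o(1).
\end{gather*}
The leading terms are tight and bounded away from $0$. The assumption on $\mu$ holds along all integers if $\bbE T_1<\infty$.
\end{theorem}

A \emph{loop} at $x_a$ is a nearest-neighbour path $\omega$ from $x_a$ to its first return to $x_a$. If it has length $k$, its weight $W(\omega)$ is $2^{-k}e^{-\beta}$ when its first step enters $I$, and $2^{-k}\prod_{j=1}^kV(\omega_j)$ otherwise. We shall see that these weights add up to $1-p_a$, where $p_a=e^{-\beta}/(2\rho_a)$. A \emph{burst} at $x_a$ is a random path that equals the concatenation of the loops $\omega^1,\dots,\omega^k$, $k\ge0$, with probability $p_a\prod_jW(\omega^j)$.

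Now delete from $(S_k)_{H\le k\le n}$ every maximal stretch of more than $\sT^2$ consecutive times spent in $I$. We call $\cL_n$ the list of the remaining pieces of path.

\begin{theorem}[Few returns]\label{thm:poisson}
Assume \eqref{eq:H}, and let $n\to\infty$ along a sequence on which $\mu$ is tight. Given the environment, consider the list made of a burst at $x_0$ followed by a Poisson number, with mean $\pi^2\rho\mu$, of independent bursts, each located at $x_a$ with probability $\rho_a/\rho$. The total variation distance between the law of this list and the law of $\cL_n$ under $\Pn$ tends to $0$ in probability.
\end{theorem}

In the setting of~\cite{PS24} these results read as follows.

\begin{corollary}[Power-law gaps]\label{cor:power}
Assume \eqref{eq:power}, so that $d_n\sim(c_\tau n/\gamma)^{1/(\gamma+2)}$. With probability tending to one, $I$ is the optimal gap of~\cite{PS24}. Under $\bbP\otimes\Pn$, in law,
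\[
\frac H{d_n^2}\to\Xi\quad(\gamma<2),\qquad\frac H{N_n\log n}\to\frac{c_\tau}{12}X\quad(\gamma=2),\qquad\frac H{N_n}\to vX\quad(\gamma>2).
\]
If $\gamma>1$, the conclusion of Theorem~\ref{thm:lln} holds. If $\gamma<1$, the walk performs one burst at $x_0$ and then stays in $I$, with probability tending to one. If $\gamma=1$, the number of further bursts converges in law to a Poisson variable with random mean $\pi^2(\alpha+\alpha')/(c_\tau Y^3)$, where $\alpha,\alpha',Y$ are independent.
\end{corollary}

\subsection{Comments}\label{sec:comments}
\begin{enumerate}
\item {\bf (Power-law gaps)} The length of a burst is tight, so Corollary~\ref{cor:power} contains Theorems~1.2 and~1.3 of~\cite{PS24}. The exponents of $H$ agree with those suggested in~\cite[Comment~4]{PS24} by considering the walk conditioned only to reach $x_0$ alive. For $\gamma<2$ the obligation to survive afterwards changes the limit law, through the term $Y^{-2}$ in $\Xi$.

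\item {\bf (The critical exponent)} Under $(\mathrm{RV}_\gamma)$, the variable $d_n\bF(d_n)\mu$ converges in law to $Y^{-3}$. The regime is thus decided by the behaviour of $t\bF(t)$, rather than by the integrability of $T_1$. For example, $\bF(t)\sim1/(t\log t)$ has infinite mean but falls under Theorem~\ref{thm:lln}. The threshold $n\approx\sT^3$ was found for periodic obstacles by Caravenna and P\'etr\'elis~\cite{CP09}. Angot~\cite{An23} conjectures a Poisson limit at the corresponding threshold of a periodic model with weak repulsion.

\item {\bf (Bernoulli obstacles)} Theorem~\ref{thm:loc}, Theorem~\ref{thm:hit}(1) and Theorem~\ref{thm:lln} apply to geometric gaps. Hence the walk goes ballistically to one gap and localizes there. The strongest earlier one-dimensional result known to us is Sznitman's localization of Brownian motion in one of several pockets~\cite{Sz98}, see the discussion in~\cite[Comment~5]{PS24}. Here the competing gaps differ in length by a bounded amount, which is why $G$ is defined with effective widths.

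\item {\bf (Mode of convergence)} Theorem~\ref{thm:loc} cannot hold almost surely. Indeed $\ell_0(n)\to\infty$, so $I=I_n$ differs from $I_{n+1}$ for infinitely many $n$. Since $Z_{n+1}\ge e^{-\beta}Z_n/2$, for such $n$ we have $\bP^{(n+1)}(S_{n+1}\in I_{n+1})\le2e^\beta\Pn(S_n\notin I_n)$.

\item {\bf (What is not covered)} As in~\cite{PS20,PS24}, the walk is killed at the origin. We do not treat two-sided environments, tails lighter than exponential, or an almost sure two-gap statement in the spirit of~\cite{KLMS09}.

\item {\bf (Origin of the tools)} Splitting $Z_n$ according to how far the walk has gone, and decomposing the path into boundary excursions, are ideas from~\cite{CP09,PS20,PS24}. The reduction of the operator to the obstacles is classical for Kronig--Penney models, and a constant correction to the width of a soft well appears for instance in~\cite{HMV12}. The spectral formula for passage times goes back to Karlin and McGregor~\cite{KM59}, see also Fill~\cite{Fi09}. Our decay estimate is an elementary substitute for the Combes--Thomas bound~\cite{CT73}. We prove the versions we need.
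\end{enumerate}

\subsection{Organisation of the paper}
Section~\ref{sec:good} lists the properties of the environment that we use; they are proved in Appendix~\ref{app:good}. Section~\ref{sec:spec} locates the spectrum of $Q$ in a box, and Section~\ref{sec:eig} describes $\psi$. Theorem~\ref{thm:loc} is proved in Section~\ref{sec:loc}. It reduces the other theorems to statements about $\hP$, which are established in Sections~\ref{sec:hit} and~\ref{sec:exc}.

\section{Good environments}\label{sec:good}

By \eqref{eq:H}, there is $\eta>0$ such that $\bF(xt)\le2x^{-\eta}\bF(t)$ for all $x,t\ge1$. We put $D=2/\eta$ and fix an integer $K\ge\max(2,4/\zeta)$. Let
\[
M_\ell=\max_{i\le\ell}T_i,\qquad\hM_\ell=\max_{i\le\ell}\hT_i.
\]
Both tend to infinity almost surely. We also use the truncated quantities
\[
\alpha_i^{+,r}=\Phi_{T_{i+1}}\circ\dots\circ\Phi_{T_{i+r}}(1/\zeta),\qquad\alpha_i^{-,r}=\Phi_{T_i}\circ\dots\circ\Phi_{T_{i-r+1}}(1/\zeta)\quad(i\ge r),
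\]
which are within $\zeta^{-1}(1+\zeta)^{-2r}$ of $\alpha_i^\pm$.

\begin{proposition}\label{pr:as}
The following hold almost surely.
\begin{enumerate}
\item For all $R,r\in\bbN$ and all large $\ell$, the indices $i\le\ell$ with $T_i\ge M_\ell-R$ are at distance more than $r$ from each other and from $0$.
\item $T_\ell\le\ell^D$ for all large $\ell$.
\item $\bP(H_{\tau_\ell}<\sigma)=e^{-\lambda\ell+o(\ell)}$.
\end{enumerate}
\end{proposition}

For $0<\gep\le\min(\frac\lambda2,\frac1{2(\zeta+1)})$, set
\[
G^\pm(\ell)=(\lambda\pm\gep)\ell+\chi(\hT_\ell\mp\gep),
\]
and note that $T_\ell\le\hT_\ell-\gep\le\hT_\ell+\gep\le T_\ell+K$. The event $\good_n(\gep)$ is defined by the three conditions
\begin{gather}
G^-(j)>G^+(\ell_0)\quad\text{for all }j\ne\ell_0,\label{eq:B1}\\
\gep n/\sT^3\le\ell_0\le n/(\gep\sT^2),\label{eq:B2}\\
T_{\ell_0+k}\le|k|^D/\gep\quad\text{for all }k>-\ell_0,\ k\ne0.\label{eq:B3}
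\end{gather}

\begin{proposition}\label{pr:good}
We have $\lim_{\gep\to0}\liminf_{n\to\infty}\bbP(\good_n(\gep))=1$.
\end{proposition}

\begin{lemma}\label{lem:rv}
Assume $(\mathrm{RV}_\gamma)$ and let $\Pi_n=\sum_i\delta_{(i/N_n,T_i/d_n)}$. Then $(\Pi_n,\ell_0/N_n,\sT/d_n,\rho_0,\rho_1)$ converges in law to $(\Pi,X,Y,\alpha,\alpha')$, with $(\alpha,\alpha')$ independent of $\Pi$. With probability tending to one, $\ell_0$ minimizes $\lambda\ell+\chi(T_\ell)$.
\end{lemma}

\section{Spectral estimates}\label{sec:spec}

Let $Q_\ell$ be the restriction of $Q$ to $\Lambda_\ell$. It is self-adjoint for $\langle f,f'\rangle=\sum_xV(x)f(x)f'(x)$, and its spectrum is simple, symmetric and contained in $(-1,1)$. We write its positive eigenvalues as
\[
\cos\big(\pi/t_k(\ell)\big),\qquad t_1(\ell)>t_2(\ell)>\dots>2.
\]
For $t>2$ let $g(t)=-\log\cos(\pi/t)$. Then $g(t)\ge\pi^2/(2t^2)$, $-g'(t)\ge\pi^2/t^3$, and $g(t)=\pi^2/(2t^2)+O(t^{-4})$ as $t\to\infty$.

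\subsection{Reduction to the obstacles}
Let $t>2$ and $\theta=\pi/t$. For $f$ supported in $\Lambda_\ell$ and $w=Vf$, the equation $Q_\ell f=(\cos\theta)f$ reads
\begin{equation}\label{eq:eig}
w(x+1)+w(x-1)=2\cos\theta\,\frac{w(x)}{V(x)},\qquad x\in\Lambda_\ell.
\end{equation}
As $2/V=2+\zeta$ on the obstacles, we also have
\[
\frac2{\cos\theta}\langle f,(\cos\theta-Q_\ell)f\rangle=\zeta\sum_iw(\tau_i)^2+\sum_x\Big[w(x)^2+w(x+1)^2-\frac{2w(x)w(x+1)}{\cos\theta}\Big].
\]
Suppose that no $T_i/t$ is an integer, and let $v_i=w(\tau_i)$, so that $v_0=v_\ell=0$. Then $w$ is the sum of a function that vanishes on the obstacles and of the function
\begin{equation}\label{eq:interp}
\tau_{i-1}+y\ \longmapsto\ \frac{v_{i-1}\sin\theta(T_i-y)+v_i\sin\theta y}{\sin\theta T_i},\qquad0\le y\le T_i.
\end{equation}
The latter solves \eqref{eq:eig} away from the obstacles, so the two parts are orthogonal for the above quadratic form. Summing by parts, the value of the form at \eqref{eq:interp} is
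\[
J_t(v)=\zeta\sum_iv_i^2+\frac{\tan\theta}2\sum_{i=1}^\ell\Big[\cot\Big(\frac{\theta T_i}2\Big)(v_i-v_{i-1})^2-\tan\Big(\frac{\theta T_i}2\Big)(v_i+v_{i-1})^2\Big].
\]
The matrix of $J_t$ is tridiagonal, with off-diagonal entries $-\tan\theta/\sin\theta T_i$. Solutions of \eqref{eq:eig} correspond to vectors in its kernel. The Dirichlet eigenvalues of the $i$-th gap are the numbers $\cos(j\pi/T_i)$, $0<j<T_i$. Hence, if $\mathrm{neg}$ denotes the number of negative eigenvalues,
\begin{equation}\label{eq:inertia}
\#\{k\colon t_k(\ell)>t\}=\sum_{i\le\ell}\lfloor T_i/t\rfloor+\mathrm{neg}(J_t).
\end{equation}

\begin{lemma}\label{lem:bracket}
For every $k$, $t_k(\ell)$ lies between the $k$-th largest elements of the families $(T_i/j)_{i\le\ell,j\ge1}$ and $((T_i+K)/j)_{i\le\ell,j\ge1}$. For every nondecreasing function $h$ that vanishes on $[0,2]$,
\[
\sum_{i\le\ell}\sum_{j\ge1}h\Big(\frac{T_i}j\Big)\le\sum_kh(t_k(\ell))\le\sum_{i\le\ell}\sum_{j\ge1}h\Big(\frac{T_i+K}j\Big).
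\]
\end{lemma}

\begin{proof}
It suffices to show that \eqref{eq:inertia} is at most $\sum_{i\le\ell}\lfloor(T_i+K)/t\rfloor$. Write $J_t(v)$ as the sum over $i\le\ell$ of
\[
\Big(\frac\zeta4+\frac{\tan\theta}2\cot\frac{\theta T_i}2\Big)(v_i-v_{i-1})^2+\Big(\frac\zeta4-\frac{\tan\theta}2\tan\frac{\theta T_i}2\Big)(v_i+v_{i-1})^2,
\]
and let $s\in(0,1)$ be the fractional part of $T_i/t$. Exactly one of $-\cot(\theta T_i/2)$ and $\tan(\theta T_i/2)$ is positive, and it equals $\tan(\pi s/2)$. So the $i$-th term has at most one negative coefficient, and it has one only if $\tan(\pi(1-s)/2)<(2/\zeta)\tan\theta$. Since $\arctan(cx)\le c\arctan x$ for $c\ge1$ and $x\ge0$, this forces $(1-s)t<K$. In that case $\lfloor(T_i+K)/t\rfloor\ge\lfloor T_i/t\rfloor+1$.
\end{proof}

Near the top of the spectrum we need more precision. For fixed $\delta\in(0,1)$, we have $\frac12\tan\theta\cot(\theta y/2)=1/y+O(1/t)$ uniformly in $y\in[\delta,t]$. Also $\tan(\theta T_i/2)=\cot(\theta(t-T_i)/2)$. Thus, for large $t\ge M_\ell+\delta$,
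\begin{equation}\label{eq:Japprox}
J_t(v)=J_\infty(v)-\sum_{i=1}^\ell\frac{(v_i+v_{i-1})^2}{t-T_i}+O(1/t)|v|^2,\qquad J_\infty(v):=\zeta|v|^2+\sum_{i=1}^\ell\frac{(v_i-v_{i-1})^2}{T_i},
\end{equation}
where $|v|$ is the Euclidean norm.

\begin{lemma}\label{lem:pos}
Let $\delta\in(0,1)$. There is $c>0$ such that almost surely, for all large $\ell$ and all $t\ge M_\ell+\delta$, we have $J_t(v)\ge c|v|^2$ for every $v$ that satisfies $v_{i-1}+v_i=0$ whenever $i\le\ell$ and $\hT_i>t-\delta$. In particular $t_1(\ell)\le\hM_\ell+\delta$.
\end{lemma}

\begin{proof}
Extend $v$ by zero beyond $\ell$. The minimum over $y$ of $(x-y)^2/T+y^2/\alpha$ is $x^2/(T+\alpha)$. By induction on $r$, this gives
\[
\zeta\sum_{j=i}^{i+r}v_j^2+\sum_{j=i+1}^{i+r}\frac{(v_j-v_{j-1})^2}{T_j}\ge\frac{v_i^2}{\alpha_i^{+,r}},
\]
and a symmetric inequality for $\alpha_i^{-,r}$. Choose $r$ with $2\zeta^{-1}(1+\zeta)^{-2r}\le\delta/2$, and put $A_i=\hT_i-T_i\le K$. By the Cauchy--Schwarz inequality,
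\[
(v_{i-1}+v_i)^2\le(A_i+\delta/2)\,J^{(i)}(v),
\]
where $J^{(i)}$ collects the terms of $J_\infty$ that involve only $v_{i-1-r},\dots,v_{i+r}$.

Fix $R\in\bbN$ and let $B$ be the set of $i\le\ell$ with $T_i>t-R$ and $\hT_i\le t-\delta$. By Proposition~\ref{pr:as}(1), for large $\ell$ the blocks $[i-1-r,i+r]$, $i\in B$, are disjoint and contained in $\bbN$. Since $t-T_i\ge A_i+\delta$ on $B$, the indices in $B$ contribute at most $(1-\frac\delta{2(K+1)})J_\infty(v)$ to the subtracted sum in \eqref{eq:Japprox}. The other indices contribute at most $4|v|^2/R$. Therefore
\[
J_t(v)\ge\Big(\frac{\zeta\delta}{2(K+1)}-\frac4R-O(1/t)\Big)|v|^2,
\]
and we take $R$ large. The last assertion follows from \eqref{eq:inertia} with $t=\hM_\ell+\delta$.
\end{proof}

\subsection{Passage times}
For $2<s<t\le\infty$ define
\[
m_t(s)=\frac{2\cos^2(\pi/s)}{\sin^2(\pi/s)-\sin^2(\pi/t)},
\]
which is increasing in $s$. The identity $\sin^2x-\sin^2y=\sin(x-y)\sin(x+y)$ shows that, for $t\ge4$,
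\begin{equation}\label{eq:sin}
\sin^2(\pi/s)-\sin^2(\pi/t)\ge c\,(s^{-2}-t^{-2}).
\end{equation}

\begin{lemma}\label{lem:pass}
Let $x=\tau_\ell$ and $t\in(t_1(\ell),\infty]$, with $g(\infty)=0$. Under the probability measure with density proportional to $e^{g(t)H_x}\ind_{\{H_x<\sigma\}}$, the time $H_x$ is distributed as $x+2\sum_k\xi_k$. Here the $\xi_k$ are independent geometric variables on $\{0,1,\dots\}$ with means $\frac12m_t(t_k(\ell))$. Moreover, for every $\delta\in(0,1)$, almost surely,
\begin{equation}\label{eq:tilt}
\bE\big[e^{g(\hM_\ell+\delta)H_{\tau_\ell}}\bigm|H_{\tau_\ell}<\sigma\big]=e^{o(\ell)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu_k=\cos(\pi/t_k(\ell))$ and let $0<z<1/\nu_1$. We have
\[
\bE[z^{H_x};H_x<\sigma]=z^2\,Q(0,1)\,(1-zQ_\ell)^{-1}(1,x-1)\,Q(x-1,x).
\]
By Cramer's rule for a tridiagonal matrix, this is a constant times $z^x/\det(1-zQ_\ell)$. Hence
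\begin{equation}\label{eq:gf}
\bE[z^{H_x}\mid H_x<\sigma]=z^x\prod_k\frac{1-\nu_k^2}{1-z^2\nu_k^2},
\end{equation}
which gives the first assertion.

Now let $t=\hM_\ell+\delta$ and $z=e^{g(t)}$. By Lemma~\ref{lem:pos}, $t_1(\ell)\le t-\delta/2$ for large $\ell$. With $s=t_k(\ell)$, the logarithm of the $k$-th factor in \eqref{eq:gf} is at most
\[
-\log\Big(1-\frac{\sin^2(\pi/t)}{\sin^2(\pi/s)}\Big)\le C\frac{s^2}{t^2}+C(\log t)\ind_{\{s>t/2\}},
\]
where we used \eqref{eq:sin} for $s>t/2$. Since $T_i+K\le2t$, Lemma~\ref{lem:bracket} bounds the logarithm of \eqref{eq:gf} by
\[
C\sum_{i\le\ell}\Big[\frac{(T_i+K)^2}{t^2}+(\log t)\ind_{\{T_i+K>t/2\}}\Big].
\]
Fix $L$. The terms with $T_i\le L$ tend to $0$ uniformly, because $t\to\infty$. Each of the others is at most $C\log(T_i+K)$. By the law of large numbers, the sum is at most $C\ell\,\bbE[\log(T_1+K);T_1>L]+o(\ell)$. Let $L\to\infty$.
\end{proof}

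\section{The principal eigenfunction}\label{sec:eig}

\noindent{\it Convention.} From now on we fix $\gep$ and an environment outside a null set, and we let $n\to\infty$ along the integers for which $\good_n(\gep)$ holds. The constants $c,C>0$ and $q\in(0,1)$ do not depend on $n$. By Proposition~\ref{pr:good}, a quantity that tends to $0$ in this sense for every small $\gep$ tends to $0$ in $\bbP$-probability.

To prove such a convergence we may pass to subsequences. By \eqref{eq:B3}, we can thus assume that $T_{\ell_0+k}$ is eventually constant for each $k\ne0$. Then $\rho_0$ and $\rho_1$ converge, and so does $u$ at each fixed distance from $I$.

\medskip
By \eqref{eq:B2}, $\ell_0\sT^3\ge\gep n$. So $\ell_0\to\infty$, and $\sT\to\infty$ because $\hsT=\hM_{\ell_0}$. With Proposition~\ref{pr:as}(2), this yields
\begin{equation}\label{eq:scales}
n^c\le\ell_0=o(n),\qquad\mu\le C\ell_0,\qquad\ell_0\sT^2\le Cn.
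\end{equation}
Call $\ell_1$ \emph{admissible} if $\ell_0+\lceil\sqrt{\ell_0}\rceil\le\ell_1\le(1+\gep/\lambda)\ell_0$. For $j\ne\ell_0$ with $j\le(1+\gep/\lambda)\ell_0$, condition \eqref{eq:B1} gives
\begin{equation}\label{eq:sep}
\chi(\hT_j+\gep)\ge\chi(\hsT-\gep)+\gep\ell_0,\qquad\text{and in particular}\quad\hT_j<\hsT-2\gep.
\end{equation}
Since $\hsT-\sT=\rho\ge4\gep$, we also have $M_{\ell_1}\le\hsT-2\gep$.

In this section and the next, $\Lambda$, $\nu$, $\psi$ and $\hP$ refer to the box $\Lambda_{\ell_1}$ for an arbitrary admissible $\ell_1$. We write $\st=t_1(\ell_1)$, $\theta=\pi/\st$, $\nu=\cos\theta$ and $w=V\psi$.

Let us record two properties of $u$. The recursions for $\alpha_i^\pm$ show that, on each side of $I$, it solves \eqref{eq:eig} with $\theta=0$. By \eqref{eq:u}, it decreases by a factor at least $1+\zeta$ from one obstacle to the next. If $x_a'$ denotes the neighbour of $x_a$ on the side opposite to $I$, then
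\begin{equation}\label{eq:uout}
u(x_a')/u(x_a)=1+\zeta-1/\rho_a.
\end{equation}

\begin{proposition}\label{pr:eig}
We have $\st=\hsT+o(1)$ and $n[g(t_2(\ell_1))-g(\st)]\ge c\ell_0$. Moreover, $\psi$ can be normalized so that:
\begin{enumerate}
\item $w(x_0+y)=\theta^{-1}\sin\big(\theta(y+\rho_0+o(1))\big)$ for $0\le y\le\sT$, and $w(x_a)=\rho_a+o(1)$;
\item $w\le Cq^k$ on the closure of the gaps of index $\ell_0\pm k$, $k\ge1$, and $w-u\to0$ at each fixed distance from $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A lower bound on $\st$.} Let $t=\hsT-\gep/2$ and $v_i=u(\tau_i)$ for $1\le i<\ell_1$. For $i\ge\ell_0$, \eqref{eq:u} gives
\[
\frac{u(\tau_i)^2}{\alpha_i^+}=\zeta u(\tau_i)^2+\frac{(u(\tau_{i+1})-u(\tau_i))^2}{T_{i+1}}+\frac{u(\tau_{i+1})^2}{\alpha^+_{i+1}},
\]
and a symmetric identity holds on the left. By telescoping, $J_\infty(v)=\rho_0+\rho_1+o(1)$. Then \eqref{eq:Japprox} gives $J_t(v)\le\rho-\rho^2/(\rho-\gep/2)+o(1)<0$. By \eqref{eq:inertia}, $\st>\hsT-\gep/2$.

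\emph{Step 2. Decay.} Apply Lemma~\ref{lem:pos} with $\delta=\gep$. By \eqref{eq:sep}, for every $t\ge\hsT-\gep$,
\begin{equation}\label{eq:hyper}
J_t(v)\ge c|v|^2\qquad\text{whenever }v_{\ell_0-1}+v_{\ell_0}=0.
\end{equation}
Now let $v_i=w(\tau_i)$, so that $v$ lies in the kernel of $J_\st$. As $1\le T_i\le\st-\gep$, we have $\theta/\sin\theta T_i\le C$. For $j\ge\ell_0$ let $v^j=(v_i\ind_{\{i\ge j\}})_i$. If $j>\ell_0$, then
\[
c|v^j|^2\le J_\st(v^j)=\frac{\tan\theta}{\sin\theta T_j}v_{j-1}v_j\le Cv_{j-1}|v^j|.
\]
Hence $|v^j|^2\le Cv_{j-1}^2=C(|v^{j-1}|^2-|v^j|^2)$, and so $v_{\ell_0+k}\le Cq^kv_{\ell_0}$. The left side is treated in the same way. By \eqref{eq:interp}, $w\le CT_i(v_{i-1}+v_i)$ on the $i$-th gap. Using \eqref{eq:B3} and increasing $q$, we get $w\le Cq^kw(x_a)$ on the $k$-th gap beyond $x_a$.

Any pointwise limit of $w/w(x_a)$ on the half-line beyond $x_a$ solves \eqref{eq:eig} with $\theta=0$ in the limiting environment. It equals $1$ at $x_a$ and vanishes at infinity. By the maximum principle, it is the limit of $u/\rho_a$.

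\emph{Step 3. Matching.} On $[x_0,x_1]$ the function $w$ is positive, and it solves \eqref{eq:eig} with $V=1$ in $I$. We may therefore normalize it so that
\[
w(x_0+y)=\theta^{-1}\sin(\theta y+\vartheta_0),\qquad\text{with }\vartheta_0,\vartheta_1>0\text{ and }\vartheta_0+\theta\sT+\vartheta_1=\pi.
\]
Equation \eqref{eq:eig} at $x_a$, Step 2 and \eqref{eq:uout} give
\[
\sin\theta\cot\vartheta_a=(1+\zeta)\cos\theta-\frac{w(x_a')}{w(x_a)}=\frac1{\rho_a}+o(1).
\]
So $\vartheta_a=\theta(\rho_a+o(1))$. This proves (1), (2) and $\st=\sT+\rho+o(1)$.

\emph{Step 4. Spectral gap.} Let $t_2=t_2(\ell_1)$ and $\Gamma=n[g(t_2)-g(\st)]\ge\chi(t_2)-\chi(\st)$. By \eqref{eq:hyper} and \eqref{eq:inertia}, $t_2\le\hsT-\gep$, so $\Gamma\ge c\mu$. If $t_2\le(\sT+K)/2$, then $\Gamma\ge cn/\sT^2\ge c\ell_0$. Otherwise Lemma~\ref{lem:bracket} provides $j\ne\ell_0$, $j\le\ell_1$, with $\sT/2\le t_2\le T_j+K$. Then \eqref{eq:sep} gives $\Gamma\ge\gep\ell_0-C\mu$. Combined with $\Gamma\ge c\mu$, this yields $\Gamma\ge c\ell_0$.
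\end{proof}

It follows that $\psi\ge c$ on $[x_0,x_1]$, that $\psi\le C\sT$ everywhere, and that $\sum_{x\notin I}\psi(x)\le C$. The chain $\hP$ is reversible, with invariant probability
\begin{equation}\label{eq:inv}
\varpi(x)=\frac{w(x)^2}{V(x)\|\psi\|^2},\qquad\|\psi\|^2=\langle\psi,\psi\rangle\sim\frac{\sT^3}{2\pi^2}.
\end{equation}

\section{Localization in the optimal gap}\label{sec:loc}

Set $\psi(0)=Q(0,1)\psi(1)/\nu$. If $B$ is a set of paths of length $n$ that stay in $\Lambda$ after time $0$, then
\begin{equation}\label{eq:doob}
Z_n(B)=\nu^n\psi(0)\,\hE\big[1/\psi(S_n);B\big].
\end{equation}
In the same way, $\hP(H=k)=\nu^{-k}\bP(H=k<\sigma)\psi(x_0)/\psi(0)$. Thus the law of $H$ under $\hP$ is that of Lemma~\ref{lem:pass}, with $\ell=\ell_0-1$ and $t=\st$, and
\begin{equation}\label{eq:psi0}
\psi(0)/\psi(x_0)=\bE[\nu^{-H};H<\sigma]\ge e^{-\lambda\ell_0-o(\ell_0)}.
\end{equation}
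Since the walk has at most $2k+1$ possible positions after $k$ steps, the Cauchy--Schwarz inequality gives, for all $\ell$ and $x\in\Lambda_\ell$,
\begin{equation}\label{eq:CS}
Q_\ell^k1(x)\le e^{\beta/2}\sqrt{2k+1}\;e^{-kg(t_1(\ell))}.
\end{equation}
Let $R_n$ be the largest $\ell$ with $\tau_\ell\le\max_{k\le n}S_k$, and let $\Omega_n=\{\ell_0-1\le R_n<\ell_1\}$.

\begin{lemma}\label{lem:range}
If $\ell_1$ is the largest admissible integer, then $\Pn(\Omega_n)\to1$.
\end{lemma}

\begin{proof}
We have $ng(\st)=\chi(\hsT)+o(\mu)$. So \eqref{eq:doob}, \eqref{eq:psi0} and \eqref{eq:scales} give
\[
Z_n\ge\nu^n\psi(0)/(C\sT)\ge e^{-G(\ell_0)-o(\ell_0)}.
\]
Fix $\delta\in(0,\gep)$. On $\{R_n=\ell\}$ the walk hits $\tau_\ell$ and stays in $\Lambda_{\ell+1}$. Let $t=\hM_{\ell+1}+\delta$. Apply the Markov property at $H_{\tau_\ell}$, then \eqref{eq:CS}, Lemma~\ref{lem:pos}, \eqref{eq:tilt} and Proposition~\ref{pr:as}(3). For all $\ell\ge\ell_*$, where $\ell_*$ depends on $\delta$ and on the environment but not on $n$, we get
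\[
Z_n(R_n=\ell)\le C\sqrt n\,e^{-ng(t)}\,\bE\big[e^{g(t)H_{\tau_\ell}};H_{\tau_\ell}<\sigma\big]\le C\sqrt n\,e^{-(\lambda-\delta)\ell-\chi(\hM_{\ell+1}+\delta)}.
\]
Suppose that $\ell\notin[\ell_0-1,\ell_1)$, and choose $j\le\ell+1$ with $\hT_j=\hM_{\ell+1}$. If $j\ne\ell_0$, then by \eqref{eq:B1}
\[
(\lambda-\delta)\ell+\chi(\hT_j+\delta)\ge G^-(j)-\lambda\ge G(\ell_0)+\gep\ell_0-\lambda.
\]
If $j=\ell_0$, then $\ell\ge\ell_1$, and the left side is at least
\[
(\lambda-\delta)\ell_1+\chi(\hsT)-\pi^2\delta\mu\ge G(\ell_0)+(\gep-C\delta)\ell_0-\lambda.
\]
Take $\delta$ small. As $R_n\le n$ and $\log n=o(\ell_0)$, the total contribution of these values of $\ell$ is $o(Z_n)$. Finally, by \eqref{eq:CS}, $Z_n(R_n<\ell_*)$ is exponentially small in $n$, whereas $G(\ell_0)=o(n)$.
\end{proof}

\begin{lemma}\label{lem:mix}
For each $\kappa>0$ there is $c_\kappa>0$ with $\hP(H>\kappa n)\le e^{-c_\kappa\ell_0}$ for large $n$. Uniformly in $x\in[x_0,x_1]$, $k\ge n_*$ and $|f|\le1$,
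\begin{equation}\label{eq:mix}
\hE_x\Big[\frac{f(S_k)}{\psi(S_k)}\Big]=\frac2{\|\psi\|^2}\sum_{y\equiv x+k}w(y)f(y)+O(n^{-10}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sep} and Proposition~\ref{pr:eig}, $g(\hM_{\ell_0-1}+\gep)\ge g(\st)+\gep\ell_0/n$. Hence, by \eqref{eq:tilt},
\[
\hE\big[e^{\gep\ell_0H/n}\big]\le\bE\big[e^{g(\hM_{\ell_0-1}+\gep)H}\bigm|H<\sigma\big]=e^{o(\ell_0)},
\]
and Markov's inequality gives the first claim.

The left side of \eqref{eq:mix} equals $\nu^{-k}Q_{\ell_1}^kf(x)/\psi(x)$. The eigenvalues $\pm\nu$, with eigenvectors $(\pm1)^y\psi(y)$, give the main term. By the spectral gap of Proposition~\ref{pr:eig}, the rest is at most $C|\Lambda|^{1/2}e^{-c\ell_0n_*/n}$. It remains to note that $|\Lambda|\le C\ell_0\sT\le Cn$ and $\ell_0n_*/n\ge(\log n)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
By \eqref{eq:scales}, $n_*=o(n)$. We first argue for any admissible $\ell_1$ such that $\Pn(\Omega_n)\to1$, and we check at the end that the smallest one has this property.

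\emph{Step 1. The endpoint.} Apply the Markov property at time $H$ under $\hP$. On $\{H\le n/2\}$ we use \eqref{eq:mix}. By \eqref{eq:CS} and Lemma~\ref{lem:mix}, the event $\{n/2<H\le n\}$ contributes at most $C\sqrt ne^{-c\ell_0}$. Thus, uniformly in $|f|\le1$,
\[
\hE\Big[\frac{f(S_n)}{\psi(S_n)};H\le n\Big]=\frac2{\|\psi\|^2}\sum_{y\equiv n}w(y)f(y)+o(1/\sT).
\]
For $f=1$ the main term is asymptotic to $4/\sT$. In view of \eqref{eq:doob}, the law of $S_n$ under $\Pn$ is asymptotically proportional to $w(y)\ind_{\{y\equiv n\}}$. By Proposition~\ref{pr:eig}, this is the announced sine profile. We also obtain that, on paths of length $n$ that belong to $\Omega_n$,
\begin{equation}\label{eq:density}
\frac{\dd\Pn}{\dd\hP}=(1+o(1))\frac\sT{4\psi(S_n)},
\end{equation}
where the $o(1)$ does not depend on the path.

\emph{Step 2. Contiguity.} For any event $B_n$ depending on the first $n$ steps, and any $\kappa>0$,
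\[
\Pn(B_n)\le\Pn(\Omega_n^c)+\Pn(\psi(S_n)<\kappa\sT)+\hP(B_n)/\kappa.
\]
By Step 1, the second term is $O(\kappa^2)+o(1)$. Therefore
\begin{equation}\label{eq:contig}
\hP(B_n)\to0\quad\Longrightarrow\quad\Pn(B_n)\to0.
\end{equation}
Taking $f=\ind_{I^c}$ in \eqref{eq:mix} shows that $\hP_{x_0}(S_k\notin I)\to0$ uniformly in $k\ge n_*$. Hence $\hE\cT_{\rm out}=o(n)$. With Lemma~\ref{lem:mix} and \eqref{eq:contig}, this proves the claims on $H$ and $\cT_{\rm out}$.

\emph{Step 3. Total variation.} The event $\{H\le n/2,\ S_{n-n_*}\in I\}$ has $\hP$-probability tending to one. Take a path of length $n-n_*$ in this event, and average \eqref{eq:density} over its continuations by means of \eqref{eq:mix}. We find that its $\Pn$-probability is at least $1-o(1)$ times its $\hP$-probability, uniformly. So the total variation distance tends to $0$.

\emph{Step 4. Choice of the box.} By Lemma~\ref{lem:range}, Steps 1--3 apply to the largest admissible box. Let $y=\tau_{\ell_0+\lceil\sqrt{\ell_0}\rceil}$. In that box, invariance of $\varpi$ and Proposition~\ref{pr:eig}(2) give
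\[
\hP(H_y\le n)\le n\,\varpi(y)/\varpi(x_0)\le Cnq^{2\sqrt{\ell_0}}\to0.
\]
By \eqref{eq:contig}, $\Pn(H_y\le n)\to0$. Hence $\Pn(\Omega_n)\to1$ for the smallest admissible box as well, which is the one in the theorem.
\end{proof}

\section{Hitting time of the optimal gap}\label{sec:hit}

By Theorem~\ref{thm:loc}, it is enough to study $H$ under $\hP$. Let $s_k=t_k(\ell_0-1)$. We have seen that, under $\hP$,
\begin{equation}\label{eq:geo}
H\overset{\rm law}=x_0+2\sum_k\xi_k,\qquad\xi_k\text{ independent geometric variables with means }\tfrac12m_\st(s_k).
\end{equation}
By Lemma~\ref{lem:pos} and \eqref{eq:sep}, $\Delta:=\st-s_1\ge\gep/2$.

Under $(\mathrm{RV}_\gamma)$ the separation is much larger. By Lemma~\ref{lem:rv}, $M_{\ell_0-1}/\sT$ converges in law to $\max\{y\colon(x,y)\in\Pi,\ x<X\}/Y$, which is smaller than $1$ by the definition of $(X,Y)$. Since $s_1\le M_{\ell_0-1}+K$, the variable $\sT/\Delta$ is then tight.

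\begin{proof}[Proof of Theorem~\ref{thm:hit}, parts (1) and (2)]
We compare $H$ with $\overline H:=\bE[H\mid H<\sigma]=x_0+\sum_km_\infty(s_k)$.

\emph{Step 1. Computation of $\overline H$.} The spectrum being symmetric, $\overline H=1+\operatorname{tr}(1-Q_{\ell_0-1})^{-1}$. Consider the solutions of \eqref{eq:eig} with $\theta=0$ that vanish at $0$ and at $x_0$ respectively. At $y=\tau_{i-1}+z$, $0\le z\le T_i$, they are proportional to $z+\alpha^-_{i-1}$ and $T_i-z+\alpha_i'$, where $\alpha_i'=\Phi_{T_{i+1}}\circ\dots\circ\Phi_{T_{\ell_0-1}}(0)$. The Wronskian formula for the Green function gives
\[
(1-Q_{\ell_0-1})^{-1}(y,y)=\frac2{V(y)}\,\frac{(z+\alpha^-_{i-1})(T_i-z+\alpha_i')}{\alpha^-_{i-1}+T_i+\alpha_i'},
\]
so that $\overline H=1+\sum_{i<\ell_0}\Psi(\alpha^-_{i-1},T_i,\alpha_i')$.

On $[0,1/\zeta]^2$ the function $\Psi(\cdot,t,\cdot)$ equals $t^2/3+O(t)$ and is $Ct$-Lipschitz. By the contraction property, replacing $\alpha^-_{i-1}$ and $\alpha_i'$ by their stationary versions, built from a two-sided i.i.d.\ sequence, changes the sum by $O(M_{\ell_0})$. If $\bbE T_1^2<\infty$, the ergodic theorem gives $\overline H\sim v\ell_0$. If $\bbE T_1^2=\infty$, then $\sum_{i<\ell}T_i=o(\sum_{i<\ell}T_i^2)$ almost surely, so $\overline H\sim\frac13\sum_{i<\ell_0}T_i^2$.

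\emph{Step 2. Concentration.} By \eqref{eq:sin}, for $2<s\le s_1$,
\[
m_\st(s)\le C\frac{s^2\sT}\Delta,\qquad0\le m_\st(s)-m_\infty(s)=m_\st(s)\frac{\sin^2(\pi/\st)}{\sin^2(\pi/s)}\le C\frac{s^4}{\sT\Delta}.
\]
The variance of $2\xi_k$ is $m_\st(s_k)(m_\st(s_k)+2)$. By Lemma~\ref{lem:bracket},
\[
|\hE H-\overline H|\le\frac C{\sT\Delta}\sum_{i<\ell_0}T_i^4,\qquad\operatorname{Var}_{\hP}H\le\Big(2+C\frac{\sT^3}\Delta\Big)\hE H.
\]
Consequently $H/\overline H\to1$ in probability as soon as
\begin{equation}\label{eq:crit}
\frac1{\sT\Delta}\sum_{i\le\ell_0}T_i^4=o(\overline H).
\end{equation}

Suppose that $\bbE T_1^3<\infty$. For any $L$, the left side of \eqref{eq:crit} is at most
\[
CL^4\ell_0/\sT+C\sum_{i\le\ell_0}T_i^3\ind_{\{T_i>L\}}.
\]
By the law of large numbers it is $o(\ell_0)$, which suffices.

Suppose now $(\mathrm{RV}_\gamma)$ with $\gamma\ge2$, and let $U(t)=\bbE[T_1^2;T_1\le t]$. By Karamata's theorem~\cite{BGT}, $U$ is slowly varying and $t^2\bF(t)=o(U(t))$. In particular $d_n^2=o(N_nU(d_n))$. We claim that
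\[
\sum_{i\le xN_n}T_i^2\sim xN_nU(d_n)\quad\text{in probability, for each }x>0.
\]
If $\bbE T_1^2<\infty$, this is the law of large numbers. Otherwise $\gamma=2$; truncating at $Ld_n$ changes the sum with probability $O(L^{-2})$, and the truncated sum has mean $(x+o(1))N_nU(d_n)$ and variance $O(d_n^4)$. This proves the claim. By monotonicity in $x$ and Lemma~\ref{lem:rv}, $\sum_{i<\ell_0}T_i^2\sim\ell_0U(d_n)$ in probability. By Step 1, $\overline H$ has the same order. Next, for $\delta>0$,
\[
\frac1{\sT^2}\sum_{i\le\ell_0}T_i^4\le\delta^2\sum_{i<\ell_0}T_i^2+C\sT^2\,\#\{i\le\ell_0\colon T_i>\delta\sT\}.
\]
The cardinality is tight, $\sT^2/\overline H\to0$ in probability, and $\sT/\Delta$ is tight. So \eqref{eq:crit} holds in probability. Together with Step 1, this proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}, part (3)]
Fix $z>0$. By \eqref{eq:geo},
\[
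-\log\hE\big[e^{-zH/d_n^2}\big]=\frac{zx_0}{d_n^2}+\sum_kh_n(s_k),\qquad h_n(s)=\log\Big(1+\tfrac12m_\st(s)\big(1-e^{-2z/d_n^2}\big)\Big).
\]
Set $h_n=0$ on $[0,2]$. By Lemma~\ref{lem:bracket}, the sum over $k$ lies between
\[
\sum_{i<\ell_0}\sum_jh_n(T_i/j)\qquad\text{and}\qquad\sum_{i<\ell_0}\sum_jh_n((T_i+K)/j).
\]
With probability close to one, all the arguments here are at most $(1-c)\sT$ for a small constant $c$. In that range $h_n(s)\le Cs^2/d_n^2$ by \eqref{eq:sin}. For $y$ bounded away from $0$ we also have
\[
h_n(yd_n)=\log\Big(1+\frac{2z/\pi^2}{y^{-2}-(\sT/d_n)^{-2}}\Big)+o(1).
\]
Since $\gamma<2$, we have $N_n=o(d_n^2)$, and Karamata's theorem gives, for fixed $L$ and $\delta$,
\[
\frac1{d_n^2}\,\bbE\sum_{i\le LN_n}(T_i+K)^2\ind_{\{T_i\le\delta d_n\}}\longrightarrow\frac{L\gamma}{2-\gamma}\,\delta^{2-\gamma}.
\]
So the gaps shorter than $\delta d_n$ contribute negligibly as $\delta\to0$. It also follows that $d_n^{-2}\sum_{i<\ell_0}T_i^2$ is tight. As $x_0\le L\ell_0+L^{-1}\sum_{i<\ell_0}T_i^2$ for all $L$, we get $x_0/d_n^2\to0$.

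The gaps longer than $\delta d_n$ are tight in number and converge by Lemma~\ref{lem:rv}. Hence both bounds converge in law, jointly for finitely many $z$ and with $(\ell_0/N_n,\sT/d_n)$, to
\[
\sum_{(x,y)\in\Pi,\ x<X}\ \sum_{j\ge1}\log\Big(1+\frac{2z/\pi^2}{j^2y^{-2}-Y^{-2}}\Big).
\]
This is minus the logarithm of the conditional Laplace transform of $\Xi$. The variable $\Xi$ is finite because $\sum_{x<X}y^2<\infty$ almost surely. The result follows.
\end{proof}

\section{Excursions from the boundary of the optimal gap}\label{sec:exc}

Under $\hP$, an excursion $\omega$ of length $k$ from $x_a$ to $x_b$ has probability
\begin{equation}\label{eq:excprob}
\nu^{-k}\,\frac{w(x_b)}{w(x_a)}\,2^{-k}\prod_{j=1}^kV(\omega_j).
\end{equation}
In particular, every fixed loop $\omega$, viewed relative to $x_a$, has probability $W(\omega)+o(1)$.

The inward loops have total weight $e^{-\beta}/2$. The function $u/\rho_a$ is the bounded solution of \eqref{eq:eig} with $\theta=0$ that equals $1$ at $x_a$. By the Feynman--Kac formula, the outward loops have total weight $\frac12e^{-\beta}u(x_a')/\rho_a$. By \eqref{eq:uout}, the two contributions add up to $1-p_a$, as announced.

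\begin{lemma}\label{lem:exc}
Consider the first excursion under $\hP_{x_a}$.
\begin{enumerate}
\item It is outward with probability $\frac12e^{-\beta}(1+\zeta-1/\rho_a)+o(1)$. Given that it is outward, its length is uniformly integrable.
\item On the event that it is inward and ends at $x_b$, the distribution of its length divided by $\sT^3$ converges, weakly and with all moments, to the limit of
\[
\frac{e^{-\beta}}2\Big[\ind_{\{a=b\}}\delta_0(\dd y)+\pi^2\frac{\rho_b}{\rho_a}e^{-\pi^2\rho y}\,\dd y\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The chain jumps from $x$ to a neighbour $y$ with probability $V(x)w(y)/(2\nu w(x))$. The first claim thus follows from Proposition~\ref{pr:eig} and \eqref{eq:uout}. The mean number of visits to $y$ before returning to $x_a$ is $\varpi(y)/\varpi(x_a)\le Cw(y)^2$. By Proposition~\ref{pr:eig}(2) and \eqref{eq:B3}, the mean time spent at distance more than $L$ from $I$ is therefore uniformly small when $L$ is large. Within distance $L$ the transition probabilities have positive limits, so the time spent there has uniformly exponential tails.

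(2) Fix $z>-\pi^2\lim\rho$, and define $t=\pi/\theta'$ by $g(t)=g(\st)-z/\sT^3$. Then $t=\sT+\rho+z/\pi^2+o(1)$. By \eqref{eq:excprob} and the gambler's ruin generating functions, the Laplace transform at $z$ of the distribution in question is
\[
\frac{e^{-\beta}}2\big(1-\tan\theta'\cot\theta'\sT\big)\quad\text{if }a=b,\qquad\frac{e^{-\beta}}2\,\frac{w(x_b)}{w(x_a)}\,\frac{\tan\theta'}{\sin\theta'\sT}\quad\text{if }a\ne b.
\]
Since $\theta'\sT=\pi-\theta'(t-\sT)$, both $-\tan\theta'\cot\theta'\sT$ and $\tan\theta'/\sin\theta'\sT$ equal $(\rho+z/\pi^2)^{-1}+o(1)$. This is the required transform, and the convergence holds in a neighbourhood of $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
We may assume that $\mu\to\infty$ along our sequence of good integers. By \eqref{eq:contig}, it suffices to work under $\hP$.

Each excursion has one of six types: outward from $x_a$, or inward from $x_a$ to $x_b$. The successive types form a Markov chain. By Lemma~\ref{lem:exc}, its transition matrix converges to an irreducible one. Here we use that $\rho_a\ge\Phi_1(\frac1{\zeta+1})>\frac1{\zeta+1}$. Given the types, the lengths are independent. The outward lengths are uniformly integrable, and so are the inward lengths divided by $\sT^3$.

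The weak law of large numbers for triangular arrays therefore applies to the first $k_n$ excursions, for any $k_n\to\infty$. It shows that the number of excursions of each type, their total length and the time spent outside $I$ are all asymptotic to $k_n$ times their stationary means. Let $\varpi_*=\varpi(x_0)+\varpi(x_1)$. In the stationary regime an excursion starts from $x_a$ with probability $\varpi(x_a)/\varpi_*$. By Kac's formula, its mean length is $1/\varpi_*$ and the mean time it spends outside $I$ is $\varpi(I^c)/\varpi_*$.

Since $H=o(n)$ and $n\varpi_*\asymp\mu\to\infty$, the number of excursions completed by time $n$ is asymptotic to $n\varpi_*$. Hence $\cT_{\rm out}\sim n\varpi(I^c)$, and the number of excursions from $x_a$ is asymptotic to $n\varpi(x_a)$. By \eqref{eq:inv} and Proposition~\ref{pr:eig},
\[
n\varpi(x_a)\sim2\pi^2e^\beta\rho_a^2\,\mu,\qquad n\varpi(I^c)\sim2\pi^2\mu\sum_{x\ge1,\ x\notin I}\frac{u(x)^2}{V(x)}.
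\]
Multiplying the first quantity by the probabilities in Lemma~\ref{lem:exc} gives the formulas for $\cN^{a,b}_{\rm in}$ and $\cN^a_{\rm out}$.

The leading terms are bounded below by the bound on $\rho_a$ above. They are tight by \eqref{eq:B3} and the decay of $u$. Finally, if $\bbE T_1<\infty$ then $T_\ell/\ell\to0$ almost surely, and $\mu\ge\gep\ell_0/\sT\to\infty$ by \eqref{eq:B2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
We may assume that $\mu$ converges to a finite limit. Consider the first excursion under $\hP_{x_a}$. Each fixed loop has probability $W(\omega)+o(1)$, and these weights sum to $1-p_a$. By Lemma~\ref{lem:exc}(2), for $y>0$, the excursion is inward, longer than $y\sT^3$ and ends at $x_b$ with probability
\[
p_a\,\frac{\rho_b}\rho\,e^{-\pi^2\rho y}+o(1).
\]
As $y\to0$, these two kinds of excursions exhaust the total mass.

Call an excursion \emph{long} if it spends more than $\sT^2$ steps in $I$. By Scheff\'e's lemma, the path before the first long excursion is close in total variation to a burst at $x_a$. Asymptotically, the length of the long excursion divided by $\sT^3$ is exponential with rate $\pi^2\rho$, its endpoint is $x_b$ with probability $\rho_b/\rho$, and these two variables are independent of each other and of the burst.

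We iterate with the Markov property. On the time scale $\sT^3$ after $H$, the bursts take no time, and the ends of the long excursions converge to a Poisson process with rate $\pi^2\rho$, marked by independent bursts. Moreover $(n-H)/\sT^3=\mu+o(1)$ and $n_*+\sT^2=o(n)$. This proves the theorem with $\hP$ in place of $\Pn$. It also shows that, with $\hP$-probability tending to one, the walk stays in $I$ during $[n-n_*-2\sT^2,n]$.

By \eqref{eq:contig}, the latter holds under $\Pn$ too. On that event $\cL_n$ is a function of $(S_k)_{k\le n-n_*}$, and Theorem~\ref{thm:loc} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
With probability tending to one, $\ell_0$ minimizes $\lambda\ell+\chi(T_\ell)$ by Lemma~\ref{lem:rv}. By~\cite[Lemma~B.1]{PS24}, this minimizer is, with high probability, the index of the optimal gap of that paper.

Under \eqref{eq:power}, $\bF(t)\sim(c_\tau/\gamma)t^{-\gamma}$. If $\gamma=2$, then $\bbE[T_1^2;T_1\le d_n]\sim\frac14c_\tau\log n$. Also $\mu\sim(d_n/\sT)^3/(d_n\bF(d_n))$. So $\mu$ tends to $\infty$, to $1/(c_\tau Y^3)$ or to $0$, according as $\gamma>1$, $\gamma=1$ or $\gamma<1$. Now apply Lemma~\ref{lem:rv} and Theorems~\ref{thm:hit}--\ref{thm:poisson}.
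\end{proof}

\appendix
\section{Proofs of the results of Section~\ref{sec:good}}\label{app:good}

Since $T_1$ is integer valued, the inequality $\bF(t)\le C_0\bF(t+1)$ holds for all real $t$.

\begin{proof}[Proof of Proposition~\ref{pr:as}]
(1) For large $k$, let $y_k$ be the largest integer with $\bF(y_k)\ge k^22^{-k}$. Then $\bbP(M_{2^k}<y_k)\le e^{-k^2}$ and $\bF(y_k-R)\le C_0^{R+1}k^22^{-k}$. The probability that two indices up to $2^{k+1}$, at distance at most $r$, both carry a gap of length at least $y_k-R$ is thus $O(k^42^{-k})$. Apply the Borel--Cantelli lemma with $2^k\le\ell<2^{k+1}$. The distance from $0$ is large because $M_\ell\to\infty$.

(2) This follows from $\bF(\ell^D)\le2\ell^{-2}$.

(3) Let $w$ solve \eqref{eq:eig} on $\bbN$ with $\theta=0$, $w(0)=0$ and $w(1)=1$. Then $\bP(H_{\tau_\ell}<\sigma)=e^{-\beta}/(2w(\tau_\ell))$. The function $w$ is affine on each gap, and its slope increases by $\zeta w(\tau_i)$ at $\tau_i$. By induction, $w(\tau_{i-1}+z)$ is proportional to $z+\alpha^-_{i-1}$ on the $i$-th gap. So
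\[
\log w(\tau_\ell)=\log T_1+\sum_{i=2}^\ell\log(1+T_i/\alpha^-_{i-1}).
\]
The sequence $\alpha^-_i$ is exponentially close to a stationary ergodic sequence whose terms have the law of $\alpha$, and $T_i$ is independent of the past. The ergodic theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:good}]
We isolate a tight number of candidate gaps. Their costs are then separated by the randomness of their \emph{positions}, so that no regularity of the law of their lengths is needed.

Fix $L\ge1$, and define $s>0$ and $t_*$ by
\[
\bbE\big[(s-\chi(T_1))_+\big]=L,\qquad\chi(t_*)=s.
\]
In this proof $C$ does not depend on $n$, $L$, $\kappa$ or $\gep$. We have $\frac34s\bF(2t_*)\le L$, which forces $t_*\to\infty$. In particular $\pi_n:=\bF(t_*-K)\to0$. For $k\in\bbN$, \eqref{eq:H} gives
\begin{equation}\label{eq:shift}
\bbE\big[(s-\chi(T_1+k))_+\big]=\int_{t_*}^\infty\bF(y-k)|\chi'(y)|\,\dd y\le C_0^kL.
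\end{equation}
Define the set of candidates
\[
\cC=\{\ell\ge1\colon\lambda\ell/2+\chi(T_\ell+K)\le s\}.
\]
The event $\{\ell\in\cC\}$ depends only on $T_\ell$ and has probability at most $\pi_n$. By \eqref{eq:shift}, $\bbE|\cC|\le CL$. Every $j\notin\cC$ satisfies $G^-(j)>s$.

\emph{Step 1. The optimal gap is a candidate.} The events $\{2\lambda\ell+\chi(T_\ell)\le s\}$ are independent, and their probabilities sum to at least $L/(2\lambda)-1$. So $\min G^+\le s$ with probability at least $1-e^{1-L/(2\lambda)}$. On this event $\ell_0\in\cC$. If moreover the intervals $[G^-(\ell),G^+(\ell)]$, $\ell\in\cC$, are pairwise disjoint, then $\ell_0$ also minimizes $G^+$, and \eqref{eq:B1} holds.

\emph{Step 2. Conditions \eqref{eq:B2} and \eqref{eq:B3}.} Let $\kappa>0$ be small. We bound the mean number of candidates $\ell$ that violate these conditions, written with $\ell$ and $\kappa$ in place of $\ell_0$ and $\gep$.

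If $T_1+K\ge t_*$, then
\[
n/T_1^3\le C[\chi(T_1+K)-\chi(T_1+K+1)]\le C\big(s-\chi(T_1+K+1)\big).
\]
By \eqref{eq:shift}, the mean number of candidates with $\ell<\kappa n/T_\ell^3$ is at most
\[
\kappa\,\bbE\big[n/T_1^3;\ T_1+K\ge t_*\big]\le C\kappa L.
\]
Every candidate satisfies $\ell\le2s/\lambda=\pi^2n/(\lambda t_*^2)$. If in addition $\ell>n/(\kappa T_\ell^2)$, then $T_\ell\ge t_*/(C\sqrt\kappa)$. The mean number of such candidates is at most
\[
Cs\,\bF\big(t_*/(C\sqrt\kappa)\big)\le C\kappa^{\eta/2}s\,\bF(2t_*)\le C\kappa^{\eta/2}L.
\]
By independence, the mean number of candidates with $T_{\ell+k}>|k|^D/\kappa$ for some $k\ne0$ is at most $2\,\bbE|\cC|\sum_{k\ge1}\bF(k^D/\kappa)\le C\kappa^\eta L$.

\emph{Step 3. Disjointness.} Let $\gep\le\kappa$, and choose $r$ with $2\zeta^{-1}(1+\zeta)^{-2r}\le\gep$. The mean number of candidates $\ell\le r$ is at most $r\pi_n$. The mean number of pairs of candidates at distance at most $2r$ is at most $CLr\pi_n$. Both tend to $0$.

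For $\ell>r$ put
\[
\hT^r_\ell=\alpha^{-,r}_{\ell-1}+T_\ell+\alpha_\ell^{+,r},\qquad G^r(\ell)=\lambda\ell+\chi(\hT_\ell^r).
\]
These depend only on $T_{\ell-r},\dots,T_{\ell+r}$. If $n/T_\ell^3\le\ell/\kappa$, then $|G^\pm(\ell)-G^r(\ell)|\le C\gep\ell/\kappa$. So it remains to count the pairs of candidates with
\[
\ell>r,\qquad\ell'>\ell+2r,\qquad|G^r(\ell')-G^r(\ell)|\le C\gep\ell'/\kappa.
\]
The pair $(T_{\ell'},\hT^r_{\ell'})$ is independent of $(T_\ell,G^r(\ell))$, and its law does not depend on $\ell'$. In computing the mean number of pairs, we may therefore replace it by a single independent copy $(T',\hT')$.

Then $\ell'$ is a candidate only if $\ell'\le\mathcal R:=\frac2\lambda(s-\chi(T'+K))_+$. Given $\ell$, the quantity $\lambda\ell'$ must lie within $C\gep\mathcal R/\kappa$ of $G^r(\ell)-\chi(\hT')$. This leaves at most $(1+C\gep\mathcal R/\kappa)\ind_{\{\mathcal R>0\}}$ values of $\ell'$. By \eqref{eq:shift}, the mean number of pairs is at most $CL(\pi_n+CL\gep/\kappa)$.

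\medskip
Collecting the three steps,
\[
\limsup_{n\to\infty}\bbP(\good_n(\gep)^c)\le e^{1-L/(2\lambda)}+CL(\kappa+\kappa^{\eta/2})+CL^2\gep/\kappa.
\]
Let $\gep\to0$, then $\kappa\to0$, and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rv}]
We have $N_n\bF(yd_n)\to y^{-\gamma}$ for every $y>0$. By~\cite[Proposition~3.21]{Res}, $\Pi_n$ converges in law to $\Pi$ for the vague topology on $[0,\infty)\times(0,\infty]$. The sublevel sets of $\lambda x+\pi^2/(2y^2)$ are compact in this space. Its minimizer over $\Pi$ is almost surely unique, since the intensity has a density.

Now $G(\ell)/N_n$ is the value of this function at $(\ell/N_n,\hT_\ell/d_n)$, and $|\hT_\ell-T_\ell|\le K=o(d_n)$. Hence $G$ and $\lambda\ell+\chi(T_\ell)$ have the same minimizer with probability tending to one, and $(\Pi_n,\ell_0/N_n,\sT/d_n)$ converges in law to $(\Pi,X,Y)$.

Finally, fix a small $\delta>0$ and condition on the indices and lengths of the gaps longer than $\delta d_n$. With probability close to one, these data determine $\ell_0$, and no other such index lies within a given distance $r$ of $\ell_0$. The remaining gaps are i.i.d., with the law of $T_1$ conditioned on $T_1\le\delta d_n$, which converges to the law of $T_1$. Up to an error $O((1+\zeta)^{-2r})$, the variables $\rho_0$ and $\rho_1$ are functions of the $r$ gaps on either side of $\ell_0$. This gives the joint convergence and the independence.
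\end{proof}

\begin{thebibliography}{99}

\bibitem{An23} E.~Angot. Polymer in a multi-interface medium with weak repulsion. arXiv:2310.02009.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. {\em Regular variation}. Cambridge University Press, 1987.

\bibitem{BKdS18} M.~Biskup, W.~K\"onig and R.~S. dos Santos. Mass concentration and aging in the parabolic Anderson model with doubly-exponential tails. {\em Probab. Theory Related Fields}, 171:251--331, 2018.

\bibitem{CP09} F.~Caravenna and N.~P\'etr\'elis. Depinning of a polymer in a multi-interface medium. {\em Electron. J. Probab.}, 14:2038--2067, 2009.

\bibitem{CT73} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{DFSX21} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu. Distribution of the random walk conditioned on survival among quenched Bernoulli obstacles. {\em Ann. Probab.}, 49(1):206--243, 2021.

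\bibitem{DX20} J.~Ding and C.~Xu. Localization for random walks among random obstacles in a single Euclidean ball. {\em Comm. Math. Phys.}, 375(2):949--1001, 2020.

\bibitem{Fi09} J.~A. Fill. The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof. {\em J. Theoret. Probab.}, 22:543--557, 2009.

\bibitem{HMV12} J.~Holt, S.~Molchanov and B.~Vainberg. Non-random perturbations of the Anderson Hamiltonian in the 1-D case. arXiv:1205.1038.

\bibitem{KM59} S.~Karlin and J.~McGregor. Coincidence properties of birth and death processes. {\em Pacific J. Math.}, 9:1109--1140, 1959.

\bibitem{KLMS09} W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova. A two cities theorem for the parabolic Anderson model. {\em Ann. Probab.}, 37(1):347--392, 2009.

\bibitem{PS20} J.~Poisat and F.~Simenhaus. A limit theorem for the survival probability of a simple random walk among power-law renewal obstacles. {\em Ann. Appl. Probab.}, 30(5):2030--2068, 2020.

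\bibitem{PS24} J.~Poisat and F.~Simenhaus. Localization of a one-dimensional simple random walk among power-law renewal obstacles. {\em Ann. Appl. Probab.}, 34(4):4137--4192, 2024. Numbering refers to arXiv:2201.05377.

\bibitem{Res} S.~I. Resnick. {\em Extreme values, regular variation and point processes}. Springer, 1987.

\bibitem{Sz98} A.-S. Sznitman. {\em Brownian motion, obstacles and random media}. Springer, 1998.

\end{thebibliography}
\end{document}
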